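\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zin}{z^{\mathrm{in}}}
\newcommand{\tz}{\tilde z}
\newcommand{\tu}{\tilde u}
\newcommand{\ii}{\int_0^t\!\!\int_\Om}
\newcommand{\ev}[1]{\Big[\int_\Om #1\Big]_0^t}
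\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp conditions for weak-strong uniqueness]{Sharp conditions for weak-strong uniqueness\\ in energy-reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak-strong uniqueness principle for dissipative renormalised solutions of energy-reaction-diffusion systems in which the strong solution only has to be a continuous weak solution, or a bounded one with gradient in a scaling-critical Lebesgue space. Its concentrations may vanish if the coefficients are regular up to the vacuum. The entropy-dissipating reactions may grow arbitrarily fast, and the growth condition on the mobility is relaxed to the divergence of a series over dyadic shells in state space.

Two counterexamples show that the growth and regularity conditions are sharp. If the series converges, a second solution can emerge from constant initial data. If the strong solution is discontinuous at a single point, uniqueness can fail even among bounded solutions.
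\end{abstract}

\maketitle

\section{Introduction}

\emph{Energy-reaction-diffusion systems} (ERDS) govern the concentrations $c=(c_1,\dots,c_n)$ of reacting species together with the internal energy density $u$ in a bounded Lipschitz domain $\Om\subset\R^d$. In terms of $z=(z_0,\dots,z_n)=(u,c)$ they read
\begin{equation}\label{erds}\tag{\textsc{erds}}
\partial_tz=\divv\big(A(z)\nabla z\big)+R(z)\ \text{ in }\Om,\qquad A(z)\nabla z\cdot\nu=0\ \text{ on }\partial\Om,\qquad z|_{t=0}=\zin .
\end{equation}
Global solutions were constructed by Fischer, Hopf, Kniely and Mielke~\cite{FHKM}. They are renormalised solutions in the sense of~\cite{Fis15}, since neither the reactions nor the fluxes are known to be integrable.

Hopf~\cite[Theorem~2.9]{Hopf} showed that a dissipative renormalised solution coincides with a strong solution for as long as the latter exists. Her theorem requires the strong solution to be Lipschitz continuous in time and space and bounded away from zero. It also imposes a growth condition, whose basic form is
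\begin{equation}\label{eq:old}
|\nabla z|\,|A(z)\nabla z|\lesssim |z|\big(\cP+|\nabla u|^2\big)\qquad\text{for large }|z|,
\end{equation}
where $\cP$ is the diffusive entropy dissipation. Theorem~\ref{thm:main} below contains this result and weakens all three requirements.
\begin{itemize}
\item The strong solution may be any \emph{continuous} weak solution in $L^2(0,T;H^1(\Om))$. No modulus of continuity and no higher integrability of the gradient are needed.
\item Its concentrations may vanish, provided the coefficients are regular up to the faces $\{c_i=0\}$. This covers data in which a reaction product is initially absent.
\item The constant in~\eqref{eq:old} may be an unbounded quantity $\Lambda_k$ on the shell $|z|\sim2^k$, as long as $\sum_k1/\Lambda_k=\infty$.
\end{itemize}
One might hope that the thermodynamic structure alone gives weak-strong uniqueness, or that boundedness of the strong solution is enough. Both statements are false. For every sequence with $\sum_k1/\Lambda_k<\infty$ we construct a system in which a second solution branches off from a spatially constant one (Theorem~\ref{thm:growth}). We also construct two bounded solutions with the same data which are continuous except at one point (Theorem~\ref{thm:reg}).

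\subsection{Thermodynamic modelling}
As in~\cite{FHKM,Hopf}, the system is driven by the entropy density
\begin{equation}\label{eq:h}
h(u,c)=-\hat\sigma(u)+\sum_{i=1}^n\big(\lambda(c_i)-c_i\log w_i(u)\big),\qquad\lambda(s)=s\log s-s+1,
\end{equation}
where $w_i(u)$ are the equilibrium concentrations. The diffusion matrix is $A=\bM D^2h$ with a mobility matrix $\bM$, and $R_0\equiv0$. We write
\[
J=A(z)\nabla z,\qquad \cP=\nabla z:D^2h(z)J,\qquad \cR=-Dh(z)\cdot R(z)
\]
for the flux, with rows $J_0,\dots,J_n$, and for the two contributions to the entropy dissipation. Smooth positive solutions satisfy $\frac{\mathrm d}{\mathrm dt}\int_\Om h(z)=-\int_\Om(\cP+\cR)$.

\subsection{Motivation and strategy}
The truncated relative entropy that makes unbounded reactions tractable is due to Fischer~\cite{Fis17}, who treated diagonal diffusion. It was carried over to population cross-diffusion systems in~\cite{CJ}, to ERDS in~\cite{Hopf}, and to interface problems in~\cite{HT}. These works compare with a regular and strictly positive solution.

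For \emph{bounded} solutions of cross-diffusion systems, Geltner, Heitzinger and J\"ungel~\cite{GHJ} recently removed the positivity assumption by means of the glued entropy of Braukhoff, Raithel and Zamponi~\cite{BRZ}. They also replaced the Lipschitz bound by an $L^p$ condition on the gradient, $p>d$, using the Gagliardo--Nirenberg inequality (see Remark~\ref{rem:GHJ} on the time exponent). We use both ideas. In our setting the gluing has to be undone at large values of $z$, because the reactions do not dissipate the glued entropy.

Continuity is a scaling-invariant condition that is not accessible by interpolation. For scalar quasilinear equations, well-posedness for uniformly continuous data is proved in~\cite{AB}. We are not aware of a weak-strong uniqueness theorem for cross-diffusion systems at this level of regularity. Non-uniqueness has recently been found in cross-diffusion systems with drift terms~\cite{CJSY,EP}. Our examples have no drift and are strictly parabolic. They are obtained by fitting the coefficients to a prescribed solution, a method familiar from counterexamples to regularity such as~\cite{SJ}.

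\subsection{Technique}
Let $\tz$ be the strong solution and let $\varphi$ be a truncation of $|z-\tz|$. The relative entropy method leaves the error term $\iint\varphi^2|\nabla\tz|^2$. Our main observation is that the \emph{dissipation of the strong solution itself} controls this term. We choose a smooth $\bar z$ that is uniformly $\epsilon$-close to $\tz$ and follow the evolution of $\varphi^2$ multiplied by the relative entropy of $\tz$ with respect to $\bar z$. The weight is of size $\epsilon^2$, but its dissipation is of size $|\nabla\tz|^2$. This gives
\[
\iint\varphi^2|\nabla\tz|^2\lesssim\epsilon\iint_{\{z\text{ close to }\tz\}}|\nabla(z-\tz)|^2+C(\epsilon)\iint\varphi^2 ,
\]
and the first term on the right can be absorbed. Weighting a distance by the distance to a reference state is reminiscent of the uniqueness proof of J\"ager and Kaul~\cite{JK} for harmonic maps.

The growth condition enters through the truncation. We replace the logarithmic cut-off of~\cite{Fis17,Hopf} by an average of dyadic cut-offs with weights proportional to $1/\Lambda_k$. When these weights are summable, a flux can convert one species into another at very high concentration at a finite cost in entropy. This is the mechanism behind Theorem~\ref{thm:growth}.

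\subsection{Outline}
Section~\ref{sec:results} contains the hypotheses, the three theorems and some examples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:wsu}, and the counterexamples are constructed in Section~\ref{sec:counter}. Two chain rules are proved in the appendix.

\subsection{Notations}
We set $\Om_T=(0,T)\times\Om$, $|z|_1=\sum_{i=0}^nz_i$ and $D_i=\partial/\partial z_i$. The dyadic shells are
\[
S_k=\{z\in[0,\infty)^{1+n}:2^k\le|z|_1<2^{k+1}\},\qquad k\ge0.
\]
The symbol $\nabla$ denotes the total derivative in $x$. In $[\int_\Om\cdots]_0^t$, the value at time $0$ is computed from the initial datum. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$.

Inequalities between $\nabla z$, $J$ and $\cP$ in the hypotheses are pointwise conditions, to be satisfied for all values of $z$ and $\nabla z$. Where a component $z_i$ vanishes, $\nabla z_i=0$ almost everywhere. There $J$, $\cP$ and $\cR\in[0,\infty]$ are read with the convention $0\cdot\infty=0$, and the hypotheses are understood to include such points.

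\section{Main results}\label{sec:results}

\subsection{Assumptions}
The following conditions are implied by the hypotheses with the same labels in~\cite{Hopf}.
\begin{enumerate}[label=(A\arabic*)]
\item The entropy density has the form~\eqref{eq:h}, with $\hat\sigma,w_i\in C^4((0,\infty))$ concave and non-decreasing. Moreover, $w_i\in C([0,\infty))$, $w_i(0)>0$, and $w_i(u)/u\to0$ as $u\to\infty$.
\item $R=(0,R_1,\dots,R_n)$ is continuous on $[0,\infty)^{1+n}$ and locally Lipschitz in $(0,\infty)^{1+n}$, and $\cR\ge0$.
\item $\bM$ is locally Lipschitz in $(0,\infty)^{1+n}$, and $J_0=a(z)\nabla u+m(z)\nabla D_0h(z)$ with $a\gtrsim1$, $0\le m\lesssim1$ and $m|\nabla D_0h(z)|^2\le\cP$.
\item For every $E$ one has $|\nabla c|+|J|\lesssim_E\sqrt\cP$ whenever $|z|_1\le E$.
\item $|a(z)\nabla u|\lesssim(1+u)\sqrt\cP$.
\end{enumerate}
We need one of two growth conditions. Hypothesis (A5) is only required in the second.
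\begin{enumerate}
\item[(G)] There are numbers $\Lambda_k\ge1$ with $\sum_k1/\Lambda_k=\infty$ such that
\begin{equation}\label{eq:G}
|\nabla z|\,|J|\le2^k\Lambda_k\big(\cP+|\nabla u|^2\big)\qquad\text{for }z\in S_k .
\end{equation}
\item[(G$'$)] $m\equiv0$, (A5) holds, and for every $\underline u>0$ there are $\Lambda_k\ge1$ and $C_k<\infty$ with $\sum_k1/\Lambda_k=\infty$ such that
\[
|\nabla z|\,|J|\le2^k\Lambda_k\cP+C_k|\nabla u|^2\qquad\text{for }z\in S_k,\ u\ge\underline u .
\]
\end{enumerate}
Conditions (A6) and (A6$'$) of~\cite{Hopf} correspond to bounded sequences $(\Lambda_k)$. The last hypothesis is optional. It is only needed if the concentrations of the strong solution are allowed to vanish.
\begin{enumerate}
\item[(V)] $A$ and $R$ are locally Lipschitz on $(0,\infty)\times[0,\infty)^n$. For $i\ge1$, on the face $\{c_i=0\}$ one has $A_{ii}>0$ and $A_{ij}=0$ for all $j\in\{0,\dots,n\}\setminus\{i\}$.
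\end{enumerate}
We set $\cZ=(0,\infty)\times[0,\infty)^n$ if (V) holds, and $\cZ=(0,\infty)^{1+n}$ otherwise.

\subsection{Definitions and results}
Let $T^*\in(0,\infty]$. We say that $W$ solves $\partial_tW=\divv\mathbf G+f$ \emph{weakly} with datum $W^{\mathrm{in}}$ if $W,\mathbf G,f$ are integrable on $\Om_T$ for $T<T^*$ and
\[
\ev{W\cdot\psi}=\ii\big(W\cdot\partial_t\psi-\mathbf G:\nabla\psi+f\cdot\psi\big)
\]
for all $\psi$ that are smooth on $[0,T^*)\times\bar\Om$ and a.e.\ $t$. A \emph{weak solution} of~\eqref{erds} solves $\partial_tz=\divv J+R(z)$ in this sense.

\begin{definition}[Dissipative renormalised solution]\label{def:ren}
Let $z:\Om_{T^*}\to[0,\infty)^{1+n}$. Suppose that, for all $T<T^*$, the function $u$ and, for each $i$, either $c_i$ or $\sqrt{c_i}$ belong to $L^2(0,T;H^1(\Om))$, and that $\cP,\cR,a|\nabla u|^2\in L^1(\Om_T)$. We call $z$ a \emph{dissipative renormalised solution} with datum $\zin$ if the following hold.
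\begin{enumerate}[label=(\roman*)]
\item For every $\xi\in C^\infty([0,\infty)^{1+n})$ with compactly supported derivative,
\[
\partial_t\xi(z)=\divv\big(D\xi(z)J\big)-\nabla z:D^2\xi(z)J+D\xi(z)\cdot R(z)
\]
weakly with datum $\xi(\zin)$.
\item $\partial_tu=\divv J_0$ weakly with datum $u^{\mathrm{in}}$.
\item For a.e.\ $t<T^*$,
\begin{align}
\ev{h(z)}&\le-\ii(\cP+\cR),\label{ed}\tag{\textsc{ed}}\\
\ev{\tfrac12u^2}&\le-\ii\nabla u\cdot J_0.\label{ene}\tag{\textsc{ene}}
\end{align}
\end{enumerate}
\end{definition}
This is the solution concept of~\cite[Definition~2.6]{Hopf}, with the integrability properties that follow from it made explicit.

\begin{definition}[Strong solution]\label{def:strong}
A weak solution $\tz$ is \emph{strong} if, for every $T<T^*$, it belongs to $L^2(0,T;H^1(\Om))$, takes values in a compact subset of $\cZ$ on $\Om_T$, and satisfies one of the conditions
\begin{enumerate}[label=(S\arabic*)]
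\item $\tz\in C([0,T]\times\bar\Om)$;
\item $\nabla\tz\in L^q(0,T;L^p(\Om))$ for some $p\in[2,\infty]$ with $p>d$ and $\frac2q+\frac dp\le1$.
\end{enumerate}
\end{definition}

\begin{theorem}[Weak-strong uniqueness]\label{thm:main}
Assume \textup{(A1)--(A4)}, and either \textup{(G)} or \textup{(G$'$)}. Let $z$ be a dissipative renormalised solution and $\tz$ a strong solution of~\eqref{erds} in $\Om_{T^*}$ with the same initial datum. Then $z=\tz$ a.e.\ in $\Om_{T^*}$.
\end{theorem}

In the next two theorems $\Om$ is a ball centred at the origin. We call a system \emph{regular} if $\bM$ and $R$ are smooth on $[0,\infty)^{1+n}$, $\bM$ is symmetric, (A1)--(A5) and (V) hold with $m\equiv0$, and
\[
\cP\gtrsim\sum_{i=1}^n|\nabla\sqrt{c_i}|^2,\qquad|\bM(z)|\lesssim1+|z|^2 .
\]

\begin{theorem}[The growth condition is sharp]\label{thm:growth}
Let $d=n=3$, and let $\Lambda_k\ge1$ satisfy $\sum_k1/\Lambda_k<\infty$. There is a regular system that obeys~\eqref{eq:G} up to a constant factor and has the following property. For a constant positive datum and some $T^*>0$, it has both a spatially constant strong solution and a different dissipative renormalised solution. The latter is a weak solution, is smooth for $t>0$, and satisfies~\eqref{ed} with equality.
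\end{theorem}

For instance, Theorem~\ref{thm:main} allows the factor $|z|$ in~\eqref{eq:old} to be replaced by $|z|\log|z|$, whereas Theorem~\ref{thm:growth} rules out $|z|(\log|z|)^{1+\epsilon}$.

\begin{theorem}[The regularity conditions are sharp]\label{thm:reg}
Let $d\ge1$ and $n=d+3$. There is a regular system satisfying \textup{(G)} with bounded $(\Lambda_k)$ which, for some $T^*>0$, has two different dissipative renormalised solutions with the same datum. Both are weak solutions with values in a compact subset of $(0,\infty)^{1+n}$. Both are continuous on $([0,T^*)\times\bar\Om)\setminus\{(0,0)\}$ and satisfy $|\nabla z|\lesssim(\sqrt t+|x|)^{-1}$. In particular, their gradients lie in $L^q(0,T^*;L^p(\Om))$ whenever $\frac2q+\frac dp>1$.
\end{theorem}

\begin{remark}\label{rem:GHJ}
In the August 2026 preprint~\cite{GHJ}, Theorem~1 is stated for strong solutions with $\nabla\tz\in L^2(0,T;L^p(\Om))$, $p>d$. The Gagliardo--Nirenberg inequality leads to the time exponent $2p/(p-d)$, as in (S2), and this correction is necessary. Indeed, once the constant component $u$ is discarded, the example of Theorem~\ref{thm:reg} meets the hypotheses stated there for every finite $p>d$.
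\end{remark}

\begin{remark}[Limitations]
Inequality~\eqref{ed} remains a hypothesis, and the energy density of the strong solution must stay positive. We do not decide the question raised in~\cite[Section~2.3]{Hopf} whether~\eqref{ed} is automatic for model (M1.i). Sharpness refers to the class of systems described by our hypotheses, not to any particular physical model.
\end{remark}

\subsection{Examples}

\subsubsection{Energy-reaction-diffusion systems}
The models (M0) and (M1.i) of~\cite{Hopf}, which go back to~\cite{FHKM}, have the species fluxes
\[
J_i=a_i(z)\nabla c_i+\big(a(z)-a_i(z)\big)c_i\frac{w_i'(u)}{w_i(u)}\nabla u,\qquad a_i\sim1 .
\]
Under the smoothness assumptions of~\cite[Section~2.3]{Hopf}, they satisfy (A1)--(A5) together with (G) and (G$'$), respectively. The displayed formula shows that (V) holds as soon as $a,m,a_i,R$ are locally Lipschitz on $(0,\infty)\times[0,\infty)^n$.

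\subsubsection{Isoenergetic systems}
Systems for $c$ alone are included by taking $\hat\sigma=\log$, constant $w_i$, $J_0=\nabla u$ and $u\equiv1$. Consider $\partial_tc_i=d_i\Delta c_i+R_i(c)$ with $d_i>0$ and entropy-dissipating $R\in C^{0,1}_{\mathrm{loc}}([0,\infty)^n)$. Here (G) and (V) hold, and the renormalised solutions of~\cite{Fis15} satisfy~\eqref{ed} by~\cite[Proposition~5]{Fis17}. They therefore coincide with any non-negative continuous weak solution in $L^2(0,T;H^1(\Om))$ that has the same datum.

\section{Weak-strong uniqueness principle}\label{sec:wsu}

Fix $T<T^*$ and a compact set $K\subset\cZ$ containing the values of $\tz$ on $\Om_T$. By Lemma~\ref{l:chain}, $\zin$ also takes values in $K$. Choose $r_0\in(0,1)$ and a compact convex set $U\subset\cZ$ that contains every point of $[0,\infty)^{1+n}$ within distance $r_0$ of $K$. Constants may depend on the system and on $K$, $U$, $r_0$. We write $\tilde J=A(\tz)\nabla\tz$, $\tilde R=R(\tz)$ and
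\[
v=z-\tz,\qquad\varphi=\min\{|v|,r_0\},\qquad X=\one_{\{|v|<r_0\}}|\nabla v|,\qquad Y=\varphi|\nabla\tz| .
\]
Since $A$ is Lipschitz on $U$,
\begin{equation}\label{eq:JJ}
J-\tilde J=A(z)\nabla v+O(Y)\qquad\text{on }\{|v|<r_0\}.
\end{equation}
Under (G$'$) we have
\begin{equation}\label{eq:min}
u\ge\underline u:=\min\{z_0':z'\in K\}>0\qquad\text{a.e.\ in }\Om_T .
\end{equation}
To see this, apply Lemma~\ref{l:scalar} with $\tau(u)=(\underline u-u)_+^3$. It gives $\int_\Om\tau(u(t))=-\ii\tau''(u)a|\nabla u|^2\le0$.

\subsection{An entropy that is regular near the strong solution}
Following~\cite{Hopf}, we add a quadratic term in $u$ to the entropy. Fix $\alpha\in(0,1]$ with $\alpha m\le a$, and set
\[
\eta_0=h+\tfrac\alpha2u^2,\qquad\cD_0=\nabla z:D^2\eta_0(z)J=\cP+\alpha\nabla u\cdot J_0 .
\]
Young's inequality, (A3) and (A4) give
\begin{equation}\label{eq:D0}
\cD_0\ge\tfrac12\cP+\tfrac\alpha2a|\nabla u|^2,\qquad\cD_0\gtrsim_E|\nabla z|^2+|J|^2\quad\text{if }|z|_1\le E .
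\end{equation}
The function $\eta_0$ is convex, and uniformly so on compact subsets of $\cZ$, because
\begin{equation}\label{eq:hess}
p\cdot D^2\eta_0\,p=\sum_{i=1}^n\frac1{c_i}\Big|p_i-c_i\frac{w_i'}{w_i}p_0\Big|^2+\Big(\alpha-\hat\sigma''-\sum_{i=1}^nc_i\frac{w_i''}{w_i}\Big)|p_0|^2 .
\end{equation}
It is also superlinear. Indeed, $c_i\log w_i\le\frac12(\lambda(c_i)+w_i^2)$, $w_i^2=o(u^2)$ and $\hat\sigma\le C(1+u)$, so that
\begin{equation}\label{eq:super}
\eta_0(z)\ge\tfrac12\sum_{i=1}^n\lambda(c_i)+\tfrac\alpha4u^2-C .
\end{equation}

\begin{lemma}\label{l:eta}
There are a compact set $U'$ with $U\subset U'\subset\cZ$, a convex function $\eta$ with $\eta=\eta_0$ outside $U'$, and functions $\cD,\cR_\eta\in L^1(\Om_T)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta\in C^4(U)$. On $U$, both $D^2\eta$ and the symmetric part of $D^2\eta\,A$ are uniformly positive definite.
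\item $\ev{\eta(z)}\le-\ii(\cD+\cR_\eta)$ for a.e.\ $t<T$.
\item Where $z\in U$, one has $\cD=\nabla z:D^2\eta(z)J$ and $\cR_\eta=-D\eta(z)\cdot R(z)$.
\item $\cD\gtrsim|\nabla z|^2+|J|^2$ where $z\in U'$, $\cD=\cD_0$ where $z\notin U'$, and $\cR_\eta\ge-C$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cZ=(0,\infty)^{1+n}$, take $\eta=\eta_0$, $U'=U$, $\cD=\cD_0$ and $\cR_\eta=\cR$. The claims then follow from~\eqref{eq:D0},~\eqref{eq:hess},~\eqref{ed} and~\eqref{ene}.

Now assume (V). Choose $\chi\in C_c^\infty(\R^{1+n};[0,1])$, equal to $1$ near $U$, such that $U':=\supp\chi\cap[0,\infty)^{1+n}$ lies in $\cZ$. Since $1-\chi$ is non-negative with bounded Hessian, $|D\chi|^2\lesssim1-\chi$. Let $g\in C^\infty([0,\infty))$ satisfy $g(s)=1/s$ for $s\ge1$ and $\frac12\le g(s)\le1/s$ for $s\le1$. For $\delta\in(0,1)$ put $g_\delta(s)=g(s/\delta)/\delta$, and define $l$ by $l''(s)=g_\delta(s)-1/s$ and $l=0$ on $[\delta,\infty)$. Then
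\begin{equation}\label{eq:l}
|l|\le\delta,\qquad0\le l'(s)\le\log_+(\delta/s)\le\sqrt{\delta/s},\qquad|l''(s)|\le1/s ,
\end{equation}
and $\lambda+l$ is smooth on $[0,\infty)$. We set
\[
L(z)=\sum_{i=1}^nl(c_i),\qquad\eta=\eta_0+\chi L .
\]

\emph{Step 1: positivity.} Let $B$ be either $A$ or the identity matrix, and write $Q_f(p)=p:D^2f\,Bp$. We work at points of $U'$ with positive components, and all constants in this step are independent of $\delta$. By (V),
\begin{equation}\label{eq:B}
(Bp)_i=B_{ii}p_i+O(c_i|p|)\quad(i\ge1),\qquad B_{ii}\gtrsim1\ \text{ if $c_i$ is small}.
\end{equation}
The matrix $D^2\eta_0-\diag(0,1/c_1,\dots,1/c_n)$ is bounded on $U'$, and $g_\delta(s)\le1/s$. Hence
\[
Q_{\eta_0}(p)=\sum_{i=1}^n\frac{B_{ii}}{c_i}|p_i|^2+Q'(p),\qquad Q_{\eta_0+L}(p)=\sum_{i=1}^nB_{ii}g_\delta(c_i)|p_i|^2+Q''(p),
\]
where the quadratic forms $Q',Q''$ have bounded coefficients. We know from~\eqref{eq:D0} and~\eqref{eq:hess} that $Q_{\eta_0}(p)\gtrsim|p|^2$. The first identity improves this to
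\begin{equation}\label{eq:Q0}
Q_{\eta_0}(p)\gtrsim|p|^2+\sum_{i=1}^n|p_i|^2/c_i .
\end{equation}
Split $p=p'+p''$, where $p'$ consists of the rows $i\ge1$ with $c_i<\delta$. Then $Q_{\eta_0+L}(p'')=Q_{\eta_0}(p'')$. The second identity therefore gives, for some $\kappa>0$ and all small $\delta$,
\[
Q_{\eta_0+L}(p)\ge\kappa|p''|^2+\frac\kappa\delta|p'|^2-C|p'||p|\ge\frac\kappa2|p|^2 .
\]
Finally, $Q_\eta=\chi Q_{\eta_0+L}+(1-\chi)Q_{\eta_0}+Q'''$, where $Q'''$ collects the terms containing derivatives of $\chi$. By~\eqref{eq:l} and~\eqref{eq:B},
\[
|Q'''(p)|\lesssim|D\chi|\sum_{i=1}^n\sqrt{\delta/c_i}\,\big(|p_i|+c_i|p|\big)|p|+\delta|p|^2\lesssim\sqrt\delta\Big((1-\chi)\sum_{i=1}^n\frac{|p_i|^2}{c_i}+|p|^2\Big).
\]
We can thus fix $\delta$ so small that $Q_\eta(p)\gtrsim|p|^2$ on $U'$ for both choices of $B$. This proves (a) and the convexity of $\eta$.

\emph{Step 2: the dissipation inequality.} Define
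\[
\cD=\cD_0+\nabla z:D^2(\chi L)J,\qquad\cR_\eta=\cR-D(\chi L)\cdot R .
\]
Where $z\in U'$ and $c_i=0$, both $\nabla c_i$ and $J_i$ vanish a.e., and the terms containing them are read as zero. The bound of Step~1 extends to these points by letting $c_i\downarrow0$ with $p_i=0$. This gives the claims on $\cD$ in (c) and (d). The claims on $\cR_\eta$ follow from
\[
\cR_\eta=(1-\chi)\cR-\chi D(\eta_0+L)\cdot R-L\,D\chi\cdot R .
\]

To prove (b), use Definition~\ref{def:ren}(i) with $\xi=\chi(z)\sum_il(c_i+\epsilon)$ and the test function $1$, and let $\epsilon\to0$. By~\eqref{eq:l}--\eqref{eq:Q0}, the diffusive integrands are dominated by $C\cD_0\in L^1(\Om_T)$.

For the reaction terms, note that $R_i\ge0$ on the face $\{c_i=0\}$. Otherwise $\cR$ would tend to $-\infty$ at a point where only $c_i$ vanishes. Hence $R_i\ge-Cc_i$ on $U'$, and so
\[
\sum_{i=1}^n|R_i|\log_+(1/c_i)\le\sum_{i=1}^nR_i\log_+(1/c_i)+C\le\cR+C\qquad\text{on }U'.
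\]
By~\eqref{eq:l}, the reaction terms are dominated as well. Adding the limit identity to~\eqref{ed} and $\alpha$ times~\eqref{ene} yields (b).
\end{proof}

\subsection{Truncation and coercivity}
By~\eqref{eq:super} we can fix $E$ such that $U'\subset\{|z|_1<E\}$ and
\begin{equation}\label{eq:E}
\eta(z)-|D\eta(z')|\,(|z|+|z'|)-\eta(z')\ge1\qquad\text{for }|z|_1\ge E,\ z'\in K .
\end{equation}

\begin{lemma}\label{l:trunc}
There are $\xi^*\in C_c^\infty([0,\infty)^{1+n};[0,1])$, with $\xi^*=1$ on $\{|z|_1\le E\}$, and $C_*\ge0$ such that $\zeta(z)=\xi^*(z)z$ satisfies
\begin{equation}\label{eq:trunc}
\Big|\sum_{j=0}^nD_j\eta(\tz)\,\nabla z:D^2\zeta_j(z)J\Big|\le\tfrac12\cD+C_*|\nabla u|^2\qquad\text{a.e.\ in }\Om_T .
\end{equation}
Under \textup{(G)} one can take $C_*=0$.
\end{lemma}

\begin{proof}
Let $\vartheta:\R\to[0,1]$ be smooth with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. Choose $k_0$ with $2^{k_0}\ge E$. For $k_1>k_0$ set
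\[
\xi^*(z)=\frac1\Sigma\sum_{k=k_0}^{k_1}\frac{\vartheta(2^{-k}|z|_1)}{\Lambda_k},\qquad\Sigma=\sum_{k=k_0}^{k_1}\frac1{\Lambda_k}.
\]
Under (G$'$) we use the sequence that belongs to the number $\underline u$ in~\eqref{eq:min}. The second derivatives of $\vartheta(2^{-k}|z|_1)z$ vanish outside $S_k$ and are bounded by $C2^{-k}$. Thus $|D^2\zeta|\le C/(2^k\Lambda_k\Sigma)$ on $S_k$ for $k_0\le k\le k_1$, and $D^2\zeta=0$ elsewhere. On these shells $\cD=\cD_0\gtrsim\cP+|\nabla u|^2$.

Under (G), the left-hand side of~\eqref{eq:trunc} is therefore at most $C\cD/\Sigma$, with $C$ independent of $k_1$. Under (G$'$) the same holds up to a term $C(k_1)|\nabla u|^2$. Since $\Sigma\to\infty$ as $k_1\to\infty$, it suffices to take $k_1$ large.
\end{proof}

Let $\tau$ be smooth, concave and non-decreasing, with $\tau(u)=u$ for $u\le E$ and $\tau$ constant on $[2E,\infty)$. Our generalised distance has the density $F=F_1+\beta F_2$, where
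\[
F_1=\eta(z)-\eta(\tz)-D\eta(\tz)\cdot(\zeta(z)-\tz),\qquad F_2=\tfrac12u^2-\tu\,\tau(u)+\tfrac12\tu^2,\qquad\beta=\frac{C_*}{\inf a}.
\]
Note that $\beta=0$ under (G). We have $F=0$ at $t=0$, and
\begin{equation}\label{eq:coerc}
F\gtrsim\varphi^2 .
\end{equation}
Indeed, $F_2\ge0$ because $\tau(u)\le u$. If $|z|_1\ge E$, then $F_1\ge1$ by~\eqref{eq:E}. If $|z|_1\le E$, then $F_1$ is the usual relative entropy of the convex function $\eta$. It is at least a multiple of $|v|^2$ for $|v|\le r_0$, and it is non-decreasing along rays from $\tz$.

\subsection{Evolution inequality for the generalised distance}
Let $\Phi(t,x,z,\tz)$ be of class $C^2$ on $[0,T]\times\bar\Om\times[0,\infty)^{1+n}\times U$ and independent of $z$ for $|z|_1\ge E'$, for some $E'$. Then, for a.e.\ $t<T$,
\begin{equation}\label{eq:chain}
\ev\Phi=\ii\mathcal L\Phi,\qquad\mathcal L\Phi:=\partial_t\Phi-\nabla\Phi_z:J-\nabla\Phi_{\tz}:\tilde J+\Phi_z\cdot R(z)+\Phi_{\tz}\cdot\tilde R .
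\end{equation}
To see this, set $\Xi_i(z)=\vartheta(|z|_1/E')z_i+(1-\vartheta(|z|_1/E'))E'$. Then $\Xi(z)=z$ for $|z|_1\le E'$, and $|\Xi(z)|_1\ge E'$ otherwise. Hence replacing $z$ by $\Xi(z)$ changes neither $\Phi$ nor its derivatives. By Definition~\ref{def:ren}(i) and (A4), Lemma~\ref{l:chain} applies to $W=(\Xi(z),\tz)$ and gives~\eqref{eq:chain}.

\begin{proposition}\label{p:evol}
There are $\kappa_1>0$ and $C_1<\infty$ such that, for a.e.\ $t<T$,
\[
\int_\Om F(t)\le\ii\big(-\kappa_1X^2+C_1Y^2+C_1\varphi^2\big).
\]
\end{proposition}

\begin{proof}
\emph{The entropic part.} We combine Lemma~\ref{l:eta}(b) with~\eqref{eq:chain} for $\Phi=F_1-\eta(z)$. This gives $\int_\Om F_1(t)\le\ii\rho_1$, where
\begin{align*}
\rho_1={}&-\cD+\nabla\big(D\zeta(z)^TD\eta(\tz)\big):J+\nabla\big(D^2\eta(\tz)(\zeta(z)-\tz)\big):\tilde J\\
&-\cR_\eta-D\eta(\tz)\cdot D\zeta(z)R(z)-D^2\eta(\tz)(\zeta(z)-\tz)\cdot\tilde R .
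\end{align*}

\underline{Case $|v|<r_0$.} Here $z\in U$, and $\zeta$ is the identity near $z$. Put $y=D\eta(z)-D\eta(\tz)$ and $y'=y-D^2\eta(\tz)v$. By Lemma~\ref{l:eta}(c),
\[
\rho_1=-\nabla y:(J-\tilde J)-\nabla y':\tilde J+y\cdot(R(z)-\tilde R)+y'\cdot\tilde R .
\]
Since $\eta\in C^4(U)$, we have $|y|\lesssim|v|$, $|y'|\lesssim|v|^2$, $\nabla y=D^2\eta(z)\nabla v+O(Y)$, and
\[
\nabla y'=\big(D^2\eta(z)-D^2\eta(\tz)\big)\nabla v+\big(D^2\eta(z)-D^2\eta(\tz)-D^3\eta(\tz)v\big)\nabla\tz=O\big(|v|(X+Y)\big).
\]
Using~\eqref{eq:JJ}, Lemma~\ref{l:eta}(a) and the Lipschitz continuity of $R$ on $U$, we find
\[
\rho_1\le-2\kappa_1X^2+C(XY+Y^2+\varphi^2)\le-\kappa_1X^2+C(Y^2+\varphi^2).
\]

\underline{Case $|v|\ge r_0$.} Here $X=0$ and $\varphi=r_0$. The second line of $\rho_1$ is bounded above by a constant. On $\supp\xi^*$ we have $|\nabla z|+|J|\lesssim\sqrt\cD$, by~\eqref{eq:D0} and Lemma~\ref{l:eta}(d). The only term involving $D^2\zeta$ is the one in~\eqref{eq:trunc}. Hence
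\[
\rho_1\le-\tfrac12\cD+C_*|\nabla u|^2+C\big(\sqrt\cD+|\nabla\tz|\big)|\nabla\tz|+C\le-\tfrac14\cD+C_*|\nabla u|^2+C(Y^2+\varphi^2).
\]
This proves the proposition under (G).

\emph{The energetic part.} Assume (G$'$), so that $J_0=a\nabla u$. By Lemma~\ref{l:scalar} and (A5), Lemma~\ref{l:chain} applies to $W=(\tau(u),\tu)$. Together with~\eqref{ene} it gives $\int_\Om F_2(t)\le\ii\rho_2$, where
\[
\rho_2=-\big(1-\tu\,\tau''(u)\big)a(z)|\nabla u|^2+\tau'(u)J_0\cdot\nabla\tu-\tilde J_0\cdot\nabla\big(\tu-\tau(u)\big).
\]
If $|v|<r_0$, then $\rho_2=-\nabla(u-\tu)\cdot(J_0-\tilde J_0)\le CY^2$, because $a=A_{00}$ is Lipschitz on $U$ and $a\gtrsim1$.

If $|v|\ge r_0$, we use $\tau''\le0$ and the bound $\tau'(u)(|J_0|+|\nabla u|)\lesssim\sqrt\cD$. The latter follows from (A5),~\eqref{eq:D0} and Lemma~\ref{l:eta}(d). We obtain
\[
\beta\rho_2\le-C_*|\nabla u|^2+\tfrac14\cD+CY^2 .
\]
Adding these bounds to those for $\rho_1$ completes the proof.
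\end{proof}

\subsection{Stability estimate}
It remains to control $Y$. This is the only place where (S1) or (S2) is used.

\begin{proposition}\label{p:hardy}
For every $\delta>0$ there is $b_\delta\in L^1(0,T)$ such that, for a.e.\ $t<T$,
\begin{equation}\label{eq:hardy}
\ii Y^2\le\delta\ii X^2+\int_0^tb_\delta(s)\int_\Om\varphi^2\dd x\dd s .
\end{equation}
\end{proposition}

\begin{proof}
Assume first (S2). Since $|\nabla\varphi|\le X$, the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\[
\int_\Om Y^2\lesssim\|\nabla\tz\|_{L^p}^2\|\varphi\|_{L^2}^{2(1-d/p)}\|\varphi\|_{H^1}^{2d/p},\qquad
\int_\Om Y^2\le\delta\int_\Om X^2+C(\delta)\big(1+\|\nabla\tz\|_{L^p}^{2/(1-d/p)}\big)\int_\Om\varphi^2 .
\]
The coefficient is integrable in time because $q\ge2/(1-d/p)$.

Now assume (S1), and let $\epsilon\in(0,1)$. Averaging values of $\tz$ with a fine partition of unity, we find a smooth $\bar z:[0,T]\times\bar\Om\to U$ with $|\tz-\bar z|\le\epsilon$. Define the weight
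\[
\omega(t,x,\tz)=\eta(\tz)-\eta(\bar z)-D\eta(\bar z)\cdot(\tz-\bar z)\ge0 .
\]
Below, $C$ does not depend on $\epsilon$, while $C_\epsilon$ may depend on the derivatives of $\bar z$. Along the solution we have
\begin{gather*}
\omega\le C\epsilon^2,\qquad|\omega_{\tz}|\le C\epsilon,\qquad|\partial_t\omega|\le C_\epsilon,\qquad|\nabla\omega|\le C\epsilon|\nabla\tz|+C_\epsilon,\\
|\nabla\omega_{\tz}-D^2\eta(\tz)\nabla\tz|\le C_\epsilon ,
\end{gather*}
where $\partial_t\omega$ is taken at fixed $\tz$.

Let $\phi=\phi(v)$ be smooth, radial and non-decreasing in $|v|$, equal to $|v|^2$ for $|v|\le r_0/2$ and constant for $|v|\ge r_0$. Then $\phi\sim\varphi^2$ and $|D\phi|\lesssim\varphi$, and the derivatives of $\phi$ vanish for $|v|\ge r_0$. The function $\Phi=\omega\,\phi(z-\tz)$ is admissible in~\eqref{eq:chain}, and
\begin{align*}
\mathcal L\Phi={}&-\phi\,\nabla\omega_{\tz}:\tilde J-(\omega_{\tz}\otimes\nabla\phi):\tilde J-\nabla(\omega D\phi):(J-\tilde J)\\
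&+\phi\,\partial_t\omega+\omega D\phi\cdot(R(z)-\tilde R)+\phi\,\omega_{\tz}\cdot\tilde R .
\end{align*}
We estimate the terms in order.
\begin{itemize}
\item By Lemma~\ref{l:eta}(a), the first term is at most $-\kappa_2Y^2+C_\epsilon\varphi Y$, with $\kappa_2>0$ independent of $\epsilon$.
\item The second term is at most $C\epsilon XY$.
\item The third term vanishes unless $|v|<r_0$. By~\eqref{eq:JJ} it is at most $(C\epsilon^2X+C\epsilon Y+C_\epsilon\varphi)(X+Y)$.
\item The second line is at most $C_\epsilon\varphi^2$.
\end{itemize}
By Young's inequality,
\[
\mathcal L\Phi\le-(\kappa_2-C\epsilon)Y^2+C\epsilon X^2+C_\epsilon\varphi^2 .
\]
Since $\Phi\ge0$ and $\Phi=0$ at $t=0$, identity~\eqref{eq:chain} gives $\ii\mathcal L\Phi\ge0$. For small $\epsilon$ this implies~\eqref{eq:hardy} with a constant $b_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert~\eqref{eq:hardy} with $\delta=\kappa_1/C_1$ into Proposition~\ref{p:evol}, and use~\eqref{eq:coerc}. For a.e.\ $t<T$ we obtain
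\[
\int_\Om\varphi^2(t)\lesssim\int_0^t(1+b_\delta(s))\int_\Om\varphi^2\dd x\dd s .
\]
Gronwall's lemma gives $\varphi=0$ a.e.\ in $\Om_T$, and $T<T^*$ was arbitrary.
\end{proof}

\begin{remark}
The proof uses only one value of $\epsilon$, which is determined by the system and by $K$. Hence (S1) can be weakened further: it suffices that $\tz$ is sufficiently close in $L^\infty(\Om_T)$ to a continuous function with values in $K$.
\end{remark}

\section{Counterexamples}\label{sec:counter}

\subsection{Realising a prescribed solution}\label{ssec:real}
In this section $\Om$ is a ball centred at $0$, $r=|x|$ and $\rho=r/\sqrt t$. The time horizon $T<1$ will be decreased several times. We take
\[
\hat\sigma=\log,\qquad w_i\equiv1,\qquad\bM=\diag(u^2,\bN,c_n),\qquad R_n=1-c_n ,
\]
with a symmetric block $\bN$ of size $\ell=n-1$. All our solutions have $u\equiv1$ and $c_n=1+\mathrm e^{-t}$, and from now on $c$ denotes $(c_1,\dots,c_\ell)$.

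The last species is a clock, since $t=-\log(c_n-1)$. We may therefore let $\bN$ and $R_1,\dots,R_\ell$ depend smoothly on $(t,c)\in\R\times[0,\infty)^\ell$, provided that they equal $\diag(c)$ and $0$, respectively, for $|t|\ge1$. The flux of $c$ is $\bN\nabla\log c$, and
\[
\cP=|\nabla u|^2/u^2+\nabla\log c:\bN\nabla\log c+|\nabla c_n|^2/c_n .
\]
Suppose that $\bN$ equals $\diag(c)$ near each face $\{c_i=0\}$, that $\diag(c)\lesssim\bN\lesssim1+|c|^2$, and that $\sum_{i\le\ell}R_i\log c_i\le0$. Then the system is regular, with $a=1$.

For such a system, consider a smooth positive solution on $(0,T]\times\bar\Om$ that converges in $L^2(\Om)$ to its datum as $t\to0$. It satisfies the entropy balance on $[t_0,t]$ for every $t_0>0$. Letting $t_0\to0$ and using monotone convergence, we get $\cP,\cR\in L^1(\Om_T)$ and~\eqref{ed} with equality. By (A4) we can then let $t_0\to0$ in the renormalised identities as well. So the solution is a dissipative renormalised solution.

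\subsubsection*{Patching}
Suppose that one or two smooth functions $c(t,x)$ with components at least $\frac1{20}$ are given, together with fluxes $j(t,x)$. Let $\Gamma$ be the closure of the set of visited states $(t,c(t,x))$. We need
\begin{equation}\label{eq:fit}
\bN(t,c(t,x))\nabla\log c(t,x)=j(t,x).
\end{equation}
This condition is affine in $\bN$. It therefore suffices to find, on a small neighbourhood of each point of $\Gamma$, a smooth positive definite field that satisfies~\eqref{eq:fit} whenever $(t,c(t,x))$ lies in that neighbourhood. A locally finite partition of unity then combines these fields with $\diag(c)$ on the complement of $\Gamma$. The result inherits every pointwise bound that is convex in $\bN$ and holds uniformly for the pieces. This applies to~\eqref{eq:G}, whose left side is convex and whose right side is affine in $\bN$.

Where $j=\nabla c$, the local field $\diag(c)$ will do. Elsewhere we use the following formula. If $P,Q$ are matrices with $\ell$ rows such that $P^TQ$ is symmetric and positive definite, and if $\kappa>0$, then
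\begin{equation}\label{eq:N}
\bN[P,Q]=Q(P^TQ)^{-1}Q^T+\kappa\big(\mathrm{Id}-P(P^TP)^{-1}P^T\big)
\end{equation}
is symmetric and positive definite, and it maps $P$ to $Q$.

\subsubsection*{Gaussian tails}
Let $G(\rho)=\int_\rho^\infty\sigma^{1-d}\mathrm e^{-\sigma^2/4}\dd\sigma$. Then $G(r/\sqrt t)$ solves the heat equation for $x\ne0$, and
\begin{equation}\label{eq:Gauss}
\rho^{d-1}G'(\rho)=\tfrac12\int_\rho^\infty\sigma^dG'(\sigma)\dd\sigma .
\end{equation}
Let $e(t,x)$ be the radial solution of the heat equation in $\Om$ with zero initial datum for which $G+e$ satisfies the no-flux condition. Its boundary datum is smooth and vanishes to infinite order at $t=0$. By linear parabolic theory~\cite[Chapter~IV]{LSU}, $e$ is smooth on $[0,1]\times\bar\Om$ and vanishes to infinite order at $t=0$. We call such functions \emph{flat}. The function $(t,y)\mapsto e(t,\sqrt t\,y)$ is also flat for bounded $y$.

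\subsection{Proof of Theorem~\ref{thm:growth}}
Here $d=3$ and $\ell=2$. The strong solution will be $\tilde c=(\frac18,\frac78)$. In the second solution, species~2 flows uphill into a peak at the origin and is converted there into species~1, which flows out again.

\subsubsection*{Step 1: profiles}
Replacing $\Lambda_k$ by $\min\{\Lambda_k,2^{k/2}\}$, we may assume that $\Lambda_k\le2^{k/2}$. The smooth function
\[
\varepsilon(s)=\sum_{k\ge0}\frac1{\Lambda_k}\,\frac{2^{-k}s}{1+(2^{-k}s)^2}
\]
then satisfies
\begin{equation}\label{eq:eps}
s^{-1/2}\lesssim\varepsilon(s)\lesssim1\ \ (s\ge\tfrac14),\qquad\frac s{\varepsilon(s)}\le5\cdot2^k\Lambda_k\ \ (s\le2^{k+1}),\qquad\int_1^\infty\varepsilon(s)\frac{\mathrm ds}s<\infty .
\end{equation}
The last property is where summability is used. It allows us to define an increasing function $\Theta$ by $\Theta(1)=\frac14$, $\Theta(\infty)=\frac13$ and $s\Theta'(s)=\mathrm{const}\cdot\varepsilon(s)$. For a large parameter $M\ge4$, choose smooth functions as follows.
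\begin{itemize}
\item $S(\rho)=\rho^{-2/3}$ on $(0,1]$, $\frac12\le S\le1$ on $[1,3]$, $S=1$ on $[3,\infty)$, and $\int_0^\infty(S-1)\rho^2\dd\rho=0$.
\item $\Sigma(\sigma)=\sigma^{-2/3}$ for $\sigma\ge1$, and $\int_0^1\Sigma\,\sigma^2\dd\sigma=\int_0^1\sigma^{4/3}\dd\sigma$. As a function of $\sigma^2\in[0,\infty)$, $\Sigma$ is smooth with negative derivative.
\item $\Pi'<0$ on $(0,\infty)$, $\Pi=\Theta(\rho^{-2/3})$ on $(0,1]$, $\Pi(3)=\frac15$, $\Pi(M)-\Pi(M+1)\ge\frac1{20}$, and $\Pi=\frac18+bG$ on $[M+1,\infty)$ for some $b>0$.
\item $\chi(\rho)=0$ for $\rho\le M+1$ and $\chi(\rho)=1$ for $\rho\ge M+2$.
\end{itemize}
We take $S$, $\Sigma$ and $\Pi|_{(0,3]}$ independent of $M$. Now set $c=(s\theta,s(1-\theta))$, where
\[
(s,\theta)=\begin{cases}\big(t^{-2/3}\Sigma(\rho/t),\ \Theta(s)\big)&\text{if }\rho\le t,\\ \big(S(\rho),\ \Pi(\rho)+b\chi(\rho)e\big)&\text{if }\rho\ge t .\end{cases}
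\]
For small $T$, the function $c$ is smooth on $(0,T]\times\bar\Om$, and $s\ge\frac12$, $\frac19\le\theta\le\frac13$. The total mass $\int_\Om s=|\Om|$ is constant. Moreover $c(t)\to\tilde c$ in $L^2(\Om)$ as $t\to0$, since $s\lesssim1+\rho^{-2/3}$.

\subsubsection*{Step 2: reaction and flux}
Let $\chi_0$ be smooth, zero on $(-\infty,1]$ and positive on $(1,\infty)$. Put
\[
f=f_0(t)\chi_0(t^{2/3}s),
\]
with $f_0(t)$ determined by $\int_\Om f=\frac{\mathrm d}{\mathrm dt}\int_\Om c_1$. Then $f$ vanishes for $\rho\ge t$. Let $j_1,j_2$ be the smooth radial vector fields with
\[
\partial_tc_1=\divv j_1+f,\qquad\partial_tc_2=\divv j_2-f .
\]
Both vanish on $\partial\Om$. For $\rho\ge M+2$, the function $c$ solves the heat equation with no-flux condition, so $j=\nabla c$ there.

We use the rescaled quantities
\[
p=\partial_\rho\log c\in\R^2,\qquad I=t^{-1/2}r^2\,\big(j_i\cdot x/r\big)_{i=1,2}\in\R^2 .
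\]
Condition~\eqref{eq:fit} becomes $\bN p=I/\rho^2$. Integrating inwards with the help of~\eqref{eq:Gauss} gives the first of the following identities, and the choice of $\Sigma$ gives the second. For $t\le\rho\le M+4$,
\begin{equation}\label{eq:I}
I_1=\tfrac12\int_\rho^\infty\sigma^3(S\Pi)'\dd\sigma+\text{flat},\qquad I_1+I_2=-\tfrac12\int_0^\rho\sigma^3S'\dd\sigma .
\end{equation}
The last integral vanishes for $\rho\ge3$. We also note that
\[
p_2-p_1=\frac{-\partial_\rho\theta}{\theta(1-\theta)},\qquad\theta p_1+(1-\theta)p_2=\frac{\partial_\rho s}s .
\]

\subsubsection*{Step 3: the angle between gradient and flux}
We claim that, for $M$ large, $T$ small and $0<\rho\le M+4$,
\begin{equation}\label{eq:angle}
p\cdot I\sim\varepsilon(s)\,|p|\,|I|,\qquad\frac{|I|}{\rho^2|p|}\sim s^{3/2}.
\end{equation}
For $3\le\rho\le M+4$ we have $s=1$ and $I_2=-I_1$. At $t=0$, both $I_2$ and $p_2-p_1$ are positive on this interval. Hence~\eqref{eq:angle} holds there for small $t$, with constants depending on $M$.

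Now let $\rho\le3$, and put $\mu=\rho/(\rho+t)$. The definitions give, with constants independent of $M$,
\[
s\sim(\rho+t)^{-2/3},\qquad|t\,\partial_tc|\lesssim s,\qquad|p|\sim\frac\mu{\rho+t},\qquad p_2-p_1\sim\varepsilon(s)|p| .
\]
Here $\partial_t$ is taken at fixed $x$. Integrating outwards from the origin, we find
\[
I=\mathcal N\,(-1,1)+\int_0^\rho t\,\partial_tc\;\sigma^2\dd\sigma,\qquad\mathcal N=t^{-1/2}\int_0^rf\,r'^{\,2}\dd r' .
\]
The integral term is bounded by $C\rho^3s\sim\mu^3s^{-7/2}\lesssim\mu^3\varepsilon(s)$. Comparing with~\eqref{eq:I} at $\rho=3$, we see that for $t\le T(M)$
\[
\mathcal N|_{\rho=3}=N+O(1),\qquad\text{where}\quad N:=-\tfrac12\int_3^\infty\sigma^3\Pi'\dd\sigma\ge M^3/40 .
\]
In particular $f_0>0$ for large $M$. Since $f=f_0(t)\chi_0(\Sigma(\rho/t))$ is supported in $\{\rho\le t\}$ and positive at the origin, it follows that $\mathcal N\sim N\mu^3$. We now fix $M$ so large that the term $\mathcal N(p_2-p_1)$ dominates in $p\cdot I$. Then $|I|\sim N\mu^3$ and $p\cdot I\sim N\mu^3\varepsilon(s)|p|$. Finally,
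\[
\frac{|I|}{\rho^2|p|}\sim\frac{N\mu^2(\rho+t)}{\rho^2}=\frac N{\rho+t}\sim Ns^{3/2},
\]
which proves~\eqref{eq:angle}.

\subsubsection*{Step 4: the mobility}
Use~\eqref{eq:N} with $P=p/\rho$, $Q=I/\rho^3$ and $\kappa=|Q|^2/(P\cdot Q)$. The resulting $2\times2$ matrix has trace $2|Q|^2/(P\cdot Q)$ and determinant $|Q|^2/|P|^2$. By~\eqref{eq:angle},
\begin{equation}\label{eq:eig}
s^{3/2}\varepsilon(s)\lesssim\bN[P,Q]\lesssim s^{3/2}/\varepsilon(s).
\end{equation}
On the set $\{0\le t\le T,\ 0\le\rho\le M+4\}\setminus\{(0,0)\}$, the functions $\theta,P,Q$ are smooth in $(t,\rho^2)$. There we also have $P\cdot Q>0$ and $\partial\theta/\partial(\rho^2)<0$. The excluded corner produces no point of $\Gamma$, because $s\to\infty$ there. Hence $\bN[P,Q]$ is a smooth function of $t$ and $\theta=c_1/(c_1+c_2)$, and it extends smoothly across the boundary of its domain.

For small $T$, states with $\theta>\Pi(M+\frac72)$ are only visited where $\rho<M+4$. Near them we use the field just constructed. The neighbourhoods are taken so small that~\eqref{eq:eig} persists with $s=c_1+c_2\ge\frac14$ and $c_1\sim c_2\sim s$. States with $\theta<\Pi(M+\frac52)$ are only visited where $\rho>M+2$, and near them we use $\diag(c)$. These two cases cover $\Gamma$, so patching gives a global $\bN$. By~\eqref{eq:eps} and~\eqref{eq:eig}, it satisfies $\diag(c)\lesssim\bN\lesssim1+|c|^2$.

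It remains to check~\eqref{eq:G} for the pieces. Let $z\in S_k$, let $\nabla z$ be arbitrary, and put $Z^2=\cP+|\nabla u|^2$. For $\diag(c)$ we have $|\nabla z||J|=|\nabla z|^2\lesssim2^kZ^2$. For a field satisfying~\eqref{eq:eig}, the clock variable is bounded, and
\[
|\nabla z|\lesssim s^{1/4}\varepsilon(s)^{-1/2}Z,\qquad|J|\lesssim s^{3/4}\varepsilon(s)^{-1/2}Z .
\]
Since $s\le|z|_1<2^{k+1}$, the second property in~\eqref{eq:eps} gives $|\nabla z||J|\lesssim2^k\Lambda_kZ^2$.

\subsubsection*{Step 5: conclusion}
Let $T^*=T/2$. Choose smooth non-negative functions $\chi_1,\chi_2$ such that $\chi_1=1$ on $(-\infty,T^*]$, $\chi_1=0$ on $[\frac34T,\infty)$, $\chi_2=1$ on $[\frac14,\frac13]$ and $\supp\chi_2\subset(\frac15,\frac12)$. Define
\[
R_1=-R_2=\chi_1(t)f_0(t)\,\chi_0\big(t^{2/3}(c_1+c_2)\big)\,\chi_2\Big(\frac{c_1}{c_1+c_2}\Big)\quad\text{for }t>0,
\]
and $R_1=R_2=0$ for $t\le0$. These functions are smooth, because they vanish where $c_1+c_2\le t^{-2/3}$. They dissipate entropy, because $c_1<c_2$ on their support. For $t<T^*$, the rate $R_1$ equals $f$ along $c$ and vanishes along $\tilde c$.

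Thus $c$ and $\tilde c$ solve the same regular system with the same datum, and by Section~\ref{ssec:real} the function $c$ defines a dissipative renormalised solution. It is also a weak solution, since $\int_\Om f\lesssim\sqrt t$ and $|j|\lesssim(1+|c|)\sqrt\cP\in L^1(\Om_T)$. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}
Here $\ell=d+2$ and $R_1=\dots=R_\ell=0$. We write $y=x/\sqrt t$, so that $\rho=|y|$.

Let $V(y)$ be the solution of the heat equation in $\R^d$ with datum $x/|x|$. It is the gradient of the convolution of $|\cdot|$ with a Gaussian. Hence $DV$ is positive definite and $|DV|\lesssim(1+\rho)^{-1}$. Moreover, $|V|=V_0(\rho)$ with $V_0$ strictly increasing from $0$ to $1$. The solution with the same datum in $\Om$ and no-flux condition is $\phi=V(y)+e'$, where $e'$ is flat. Our first solution is
\[
\tilde c=(2+\phi_1,\dots,2+\phi_d,1,1),\qquad\tilde\jmath=\nabla\tilde c .
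\]

For the second solution, choose a smooth radial $\Psi:\R^d\to\R^2\setminus\{0\}$ with $\Psi=(G,0)$ for $\rho\ge1$ and $\int_{\R^d}\Psi=0$. For instance, take $\Psi_1>0$ for $\rho\ge\frac12$ and $\Psi_2>0$ for $\rho\le\frac12$, and adjust each component elsewhere in the unit ball so that its integral vanishes. The radial fields
\[
\mathcal J_i(y)=-\frac y{2\rho^d}\int_0^\rho\sigma^d\Psi_i'(\sigma)\dd\sigma,\qquad i=1,2,
\]
are smooth and satisfy $\partial_t[\Psi_i(y)]=\divv_x(t^{-1/2}\mathcal J_i(y))$. By~\eqref{eq:Gauss} and $\int\Psi=0$, they equal $\nabla_y\Psi_i$ for $\rho\ge1$. For a small $\delta>0$, let $c_i=\tilde c_i$ and $j_i=\tilde\jmath_i$ for $i\le d$, and put
\begin{align*}
c_{d+1}&=1+\delta(\Psi_1+e),&j_{d+1}&=\delta(t^{-1/2}\mathcal J_1+\nabla e),\\
c_{d+2}&=1+\delta\Psi_2,&j_{d+2}&=\delta t^{-1/2}\mathcal J_2 .
\end{align*}
Then $\partial_tc=\divv j$ with no flux through $\partial\Om$, and $j=\nabla c$ for $\rho\ge1$. The functions $c$ and $\tilde c$ have the same datum. For small $\delta$ and $T$ their components lie in $[\frac12,4]$, and they have the continuity and gradient bounds stated in the theorem.

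The matrices $P=\nabla_y\log c$ and $Q=\sqrt t\,j$ are smooth in $(t,y)\in[0,T]\times\{\rho\le4\}$, and
\[
P^TQ=\sum_{i=1}^d\frac{\nabla_y\phi_i\otimes\nabla_y\phi_i}{2+\phi_i}+\sum_{i=d+1}^{d+2}P_i\otimes Q_i .
\]
This matrix is symmetric, because the rows $P_i,Q_i$ in the last sum are parallel to $y$. That sum is $O(\delta^2)$ and $DV$ is invertible, so $P^TQ$ is positive definite for small $\delta$ and $T$. For small $T$ we also have the following three facts:
\begin{itemize}
\item on $\{\rho\le4\}$, the map $y\mapsto\phi$ is a diffeomorphism onto its image, depending smoothly on $t\in[0,T]$;
\item on $[0,T]\times\{\rho\le4\}$, the pair $(c_{d+1},c_{d+2})$ stays away from $(1,1)$;
\item $|\phi|>V_0(2)$ implies $\rho>1$, and $|\phi|<V_0(3)$ implies $\rho<4$.
\end{itemize}
Now consider a point of $\Gamma$, and read $\phi$ off its first $d$ concentrations. If $|\phi|>V_0(2)$, the nearby states are only visited where flux and gradient agree, and we use $\diag(c)$. If $|\phi|<V_0(3)$ and $(c_{d+1},c_{d+2})=(1,1)$, the nearby states are only visited by $\tilde c$, and we again use $\diag(c)$. In the remaining case, the nearby states are only visited by $c$, and $y$ is a smooth function of $(t,\phi)$. There we use~\eqref{eq:N} with $\kappa=1$.

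Since $\Gamma$ is compact, patching yields a field $\bN$ that equals $\diag(c)$ outside a compact subset of $(-1,1)\times(0,\infty)^\ell$. The system is therefore regular, and $|\nabla z||J|\lesssim|\nabla z|^2\lesssim(1+|z|_1)(\cP+|\nabla u|^2)$. This is (G) with bounded $(\Lambda_k)$. By Section~\ref{ssec:real}, both $c$ and $\tilde c$ define dissipative renormalised solutions. Being bounded, they are also weak solutions. \qed

\section{Appendix}

\subsection{A chain rule for bounded functions}
The following lemma is standard. We include the proof because the initial time matters.

\begin{lemma}\label{l:chain}
Let $W\in L^2(0,T;H^1(\Om))^N$ take values in a compact convex set $\mathcal C$. Suppose that it solves $\partial_tW=\divv\mathbf G+f$ weakly with datum $W^{\mathrm{in}}$, where $\mathbf G\in L^2(\Om_T)$ and $f\in L^1(\Om_T)$. Then $W\in C([0,T);L^2(\Om))$ and $W(0)=W^{\mathrm{in}}$. For $\Phi\in C^2([0,T]\times\bar\Om\times\mathcal C)$ and $t<T$,
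\[
\ev{\Phi(\cdot,W)}=\ii\big(\partial_t\Phi-\mathbf G:\nabla\Phi_W+f\cdot\Phi_W\big).
\]
\end{lemma}

\begin{proof}
After a modification on a null set of times, $W$ is weakly continuous with $W(0)=W^{\mathrm{in}}$. By approximation, time-independent test functions in $H^1(\Om)\cap L^\infty(\Om)$ are admissible.

Let $T'<T$. The Steklov averages $W^\delta(t)=\frac1\delta\int_t^{t+\delta}W$ belong to $H^1(0,T';H^1(\Om))$ and take values in $\mathcal C$. They solve the equation with the averaged data $\mathbf G^\delta,f^\delta$ at almost every time. Testing the equation for $W^\delta-W^{\delta'}$ with this same function shows that $\frac{\mathrm d}{\mathrm dt}\|W^\delta-W^{\delta'}\|_{L^2}^2\to0$ in $L^1(0,T')$ as $\delta,\delta'\to0$. Since $W^\delta\to W$ in $L^2(\Om_{T'})$, the convergence also holds in $C([0,T'];L^2(\Om))$.

Now test with $\Phi_W(\cdot,W^\delta)$. Along a subsequence, this function converges in $L^2(0,T';H^1(\Om))$ and boundedly almost everywhere. We can therefore pass to the limit in every term.
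\end{proof}

\subsection{Renormalisation of the energy equation}
The next lemma rests on a commutator estimate of the kind used in~\cite{DL,CET}. Compare~\cite[Lemma~6.1]{FHKM} and~\cite[Lemma~6.4]{Hopf}.

\begin{lemma}\label{l:scalar}
Let $0\le u\in L^2(0,T;H^1(\Om))$ solve $\partial_tu=\divv J_0$ weakly with datum $u^{\mathrm{in}}$, and suppose that $J_0/(1+u)\in L^2(\Om_T)$. If $\tau\in C^2([0,\infty))$ has compactly supported derivative, then
\[
\partial_t\tau(u)=\divv(\tau'(u)J_0)-\tau''(u)\nabla u\cdot J_0
\]
weakly with datum $\tau(u^{\mathrm{in}})$.
\end{lemma}

\begin{proof}
Since $J_0\in L^1(\Om_T)$, the weak formulation extends to Lipschitz test functions. We prove the claim for Lipschitz $\psi$, which by a partition of unity may be assumed to have small spatial support. Near $\partial\Om$ we flatten the boundary by a volume-preserving bi-Lipschitz map and reflect evenly. This only multiplies $J_0$ by a bounded matrix, and it preserves both the hypotheses and the claim. We may thus assume that $\psi$ is supported in the interior.

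Let $\chi\in C_c^\infty(\Om;[0,1])$ equal $1$ near the spatial support of $\psi$, and put $\bar u=\chi u$. On $\R^d$ we have
\[
\partial_t\bar u=\divv\big((1+\bar u)\mathbf G\big)+f,\qquad\mathbf G=\frac{\chi J_0}{1+\bar u}\in L^2,\qquad f=-J_0\cdot\nabla\chi\in L^1,\qquad f\psi=0 .
\]
Let the subscript $\epsilon$ denote convolution with $\varrho_\epsilon=\epsilon^{-d}\varrho(\cdot/\epsilon)$, where the probability density $\varrho$ is proportional to $\exp(-\sqrt{1+|x|^2})$. Since $|\nabla\varrho|\le\varrho$ and $\bar u\ge0$, we have $|\nabla\bar u_\epsilon|\le\bar u_\epsilon/\epsilon$. The mollified equation reads
\[
\partial_t\bar u_\epsilon=\divv\big((1+\bar u_\epsilon)\mathbf G_\epsilon+\mathbf r^\epsilon\big)+f_\epsilon,\qquad\mathbf r^\epsilon=(\bar u\mathbf G)_\epsilon-\bar u_\epsilon\mathbf G_\epsilon .
\]
Writing $\mathbf r^\epsilon$ as a covariance, we obtain, with norms taken over $(0,T)\times\R^d$,
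\[
\|\mathbf r^\epsilon\|_{L^1}\le\frac12\|\nabla\bar u\|_{L^2}\iint\varrho_\epsilon(y)\varrho_\epsilon(y')\,|y-y'|\,\|\mathbf G(\cdot-y)-\mathbf G(\cdot-y')\|_{L^2}\dd y\dd y'=o(\epsilon).
\]
Now multiply the mollified equation by $\tau'(\bar u_\epsilon)\psi$. As $\bar u_\epsilon$ is bounded on the support of $\tau'$, we have $|\nabla(\tau'(\bar u_\epsilon)\psi)|\le C/\epsilon$. Hence the contribution of $\mathbf r^\epsilon$ tends to zero. The other terms converge because $\nabla\bar u_\epsilon$ and $\mathbf G_\epsilon$ converge in $L^2$, $f_\epsilon$ converges in $L^1$, and $(1+s)(|\tau'(s)|+|\tau''(s)|)$ is bounded.
\end{proof}

\end{document}
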